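\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Complete intersection curves and the gonality of their Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jacobian of a very general plane curve $X$ of degree at least $4$ is not dominated by the Jacobian of any curve, of any genus, whose gonality is smaller than that of $X$. The same holds for very general complete intersection curves of large comparable degrees in $\bP^n$. For complete intersections in an arbitrary smooth projective variety it holds up to an additive constant independent of the degrees.
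\end{abstract}

\maketitle

\section*{Introduction}

We work over $\bC$. The \emph{gonality} $\gon(A)$ of an abelian variety $A$ is the least gonality of a smooth projective curve $C$ with a non-constant map to $A$. It equals the covering gonality of \cite{BDELU}. If $A$ is simple, it is the least gonality of a curve $C$ with $J(C)\twoheadrightarrow A$. Every curve $X$ of positive genus satisfies $\gon(J(X))\le\gon(X)$, and we ask when equality holds. The difficulty is that neither the genus of $C$ nor its degree in $J(X)$ is bounded.

Pirola \cite{P} proved that a very general abelian variety of dimension $g\ge3$ contains no hyperelliptic curve. Voisin \cite{V} showed that its gonality tends to infinity with $g$, and Martin \cite{M} proved that it exceeds $k$ when $k\ge 3$ and $g\ge 2k-2$. These results use all the moduli of abelian varieties. For special families, Naranjo and Pirola \cite{NP} showed that abelian varieties dominated by hyperelliptic Jacobians have at most $2g-1$ moduli, and they asked what happens in higher gonality. Beorchia, Pirola and Zucconi \cite{BPZ} completed their analysis of the extremal case: for $g\geq 6$, the only family of Jacobians which attains the bound is the hyperelliptic one.

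A count of moduli of this kind does not reach complete intersections. A curve of type $(d,\dots,d)$ in $\bP^n$ has asymptotically $2g/n!$ moduli, while its gonality is at least $(d-1)d^{n-2}$ \cite[Exercise 4.12]{L1}. We determine the gonality of the Jacobians of such curves.

Fix a smooth projective variety $S$ of dimension $n\ge2$, a very ample divisor $H$ on $S$ and a real number $\tau\ge1$. We consider smooth curves
\[
X=\{F_1=\dots=F_{n-1}=0\}\subset S,\qquad F_i\in H^0(S,d_iH),\qquad d=d_1\le\dots\le d_{n-1}\le\tau d .
\]
For $n=2$ these are just the smooth members of $|dH|$. Put $J_0(X)=J(X)/\Pic^0(S)$; this is $J(X)$ if $S$ is regular. Degrees of divisors on $S$ are taken with respect to $H$, and $\mu$ is the least degree of a divisor $D$ with $h^0(S,D)\ge2$. The main result is the following.

\begin{theorem}\label{main}
There are constants $b$ and $d_0$, depending only on $(S,H,\tau)$, such that a very general $X$ as above has the following properties.
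\begin{enumerate}
\item If $d\ge d_0$, then $\gon(X)-b\le\gon(J_0(X))\le\gon(X)$.
\item Assume that $S$ has no non-zero rational $1$-form whose polar divisor has degree at most $\mu$. If $d\geq d_0$, then
\[
\gon(J(X))=\gon(X).
\]
\item If $X$ is a plane curve of any degree $d\ge4$, then $\gon(J(X))=d-1$.
\end{enumerate}
\end{theorem}

The assumption in (2) holds for $\bP^n$, and for every smooth complete intersection $S$ with $\Pic(S)=\mathbb ZH$, because $H^0(\Omega^1_S(H))=0$ in these cases. A rational curve on the $k$-th symmetric product of an abelian variety $A$ gives a curve of gonality at most $k$ mapping non-trivially to $A$. So in cases (2) and (3), the $k$-th symmetric product of $J(X)$ contains a rational curve exactly when $k\ge\gon(X)$.

Here is the plan of the proof. Let $W$ be the space of holomorphic $1$-forms on a member of a family of polarized abelian varieties. The infinitesimal variation of Hodge structure assigns a symmetric bilinear form $q_\xi$ on $W$ to each tangent vector $\xi$ to the base. A \emph{symmetrizer of codimension $c$} is a linear map $\Psi\colon W'\to W$, defined on a subspace $W'\subset W$ of codimension $c$, such that
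\[
q_\xi(\Psi w,w')=q_\xi(w,\Psi w')\qquad\text{for all $\xi$ and all } w,w'\in W'.
\]
An \emph{eigenvector} of $\Psi$ is a non-zero $w\in W'$ with $\Psi w\in\bC w$. We first show that if the very general member has gonality at most $k$, then there is a symmetrizer of codimension at most $k-1$ without eigenvectors (Proposition \ref{family}). The unknown curve $C$ no longer appears in this condition. We then describe the symmetrizers for the family of the $J_0(X)$.

\begin{theorem}\label{large}
For every $\kappa>0$ there is an integer $\delta\geq 0$ with the following property for $d\gg0$. Let $X$ be any smooth curve as above, and let $\Psi\colon W'\to W$ be a symmetrizer of codimension at most $\kappa d^{n-1}$. Then there are $G,G'\in H^0(S,\delta H)$, with $G\ne0$, and a linear map $\omega\colon W'\to H^0(S,\Omega^1_S(\delta H))$ such that
\[
G\,\Psi w=G'w+\omega(w)|_X\qquad\text{for all } w\in W'.
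\]
\end{theorem}

Thus $\Psi$ is multiplication by a rational function, up to an operator of bounded rank. If $\Psi$ has no eigenvector, that function is non-constant, and it yields a pencil of small degree on $X$. For plane curves a specialization to the Fermat curve works in every degree.

\begin{theorem}\label{plane}
For a general plane curve of degree $d\ge4$, every symmetrizer of codimension $d-3$ is a multiple of the inclusion $W'\subset W$.
\end{theorem}

The use of first order deformations to study domination by Jacobians comes from \cite{NP} and \cite{BPZ}. Theorems \ref{large} and \ref{plane} are in the spirit of the symmetrizer lemma of Donagi and Green \cite{D,DG}, and the use of Macaulay-type growth estimates follows Green \cite{G}. We do not know whether one can always take $b=0$ in Theorem \ref{main}(1), and we do not classify the curves of minimal gonality in $J(X)$.

\medskip
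\noindent{\bf 2020 Mathematics Subject Classification:} 14H40, 14H51, 14D07, 14K12.

\section{A scroll lemma}

Let $C$ be a smooth connected projective curve. By Serre duality we regard a class $\zeta\in H^1(C,T_C)$ as a linear form on $H^0(C,2K_C)$.

\begin{lemma}[Scroll Lemma]\label{scroll}
Assume that $C$ has a morphism of degree $k$ to $\bP^1$, and let $H^0(C,K_C)=W\oplus W''$ be a direct sum decomposition. Then there are a subspace $W'\subset W$ of codimension at most $k-1$ and a linear map $\Psi\colon W'\to W$ without eigenvectors such that
\[
\zeta(\Psi w\cdot w')=\zeta(w\cdot\Psi w')\qquad (w,w'\in W')
\]
for every $\zeta\in H^1(C,T_C)$ which vanishes on $W\cdot W''$.
\end{lemma}

\begin{proof}
Let $E\subset H^0(C,L)$ be the pencil defining the morphism, and let $\Pi$ be the projection onto $W$ along $W''$. Consider
\[
Z=\{([s],[t])\in\bP E\times\bP E:\ sa\in W \text{ and } ta\in W''\text{ for some non-zero } a\in H^0(K_C-L)\}.
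\]
This set is closed, because $[a]$ varies in a projective space. It misses the diagonal, because $W\cap W''=0$. Every curve in $\bP^1\times\bP^1$ meets the diagonal, so $Z$ is finite.

Choose a basis $s,t$ of $E$ such that $[s]$ is not the first coordinate of a point of $Z$. Define
\[
W'=W\cap s\cdot H^0(K_C-L),\qquad \Psi(sa)=\Pi(ta).
\]
By Riemann--Roch, $s\cdot H^0(K_C-L)$ has codimension $k+1-h^0(L)\le k-1$ in $H^0(K_C)$. Hence $W'$ has codimension at most $k-1$ in $W$. If $\Psi(sa)=c\,sa$ with $a\ne0$, then $(t-cs)a\in W''$. This gives $([s],[t-cs])\in Z$, contrary to the choice of $s$. Finally, for $sa,sa'\in W'$ and $\zeta$ as in the statement,
\[
\zeta(\Psi(sa)\cdot sa')=\zeta(ta\cdot sa'),
\]
which is symmetric in $a$ and $a'$.
\end{proof}

The name has the following explanation, which we shall not use. The absence of eigenvectors says that the matrix with columns $(w,\Psi w)$, for $w$ in a basis of $W'$, is $1$-generic. Its minors therefore define a rational normal scroll of dimension at most $k-1$ in $\bP(W^*)$. For $W''=0$ this is the classical scroll swept out by the pencil.

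\section{Complete intersections and twisted one-forms}\label{setup}

Let $X\subset S$ be smooth as in the Introduction. Unless another dependence is indicated, constants depend only on $(S,H,\tau)$, and $d$ is large. Put $\sigma=\sum d_i$ and $q=h^0(\Omega_S^1)$, and write
\[
R_e=H^0(S,\cO_S(e)),\qquad V_e=H^0(S,K_S(e)),\qquad T_e=\bigoplus_{i=1}^{n-1}R_{d_i+e}.
\]
We have $K_X=K_S(\sigma)|_X$, and the normal bundle of $X$ is $N=\bigoplus\cO_X(d_i)$.

By the Koszul resolution of $\cO_X$, Serre duality and Serre vanishing, the restriction maps
\begin{equation}\label{restr}
R_e\to H^0(X,\cO_X(e)),\qquad H^0(S,\Omega^1_S(e))\to H^0(X,\Omega^1_S(e)|_X)
\end{equation}
are bijective for $e\le d/2$.

Let $M_e$ be the image of $V_{\sigma+e}$ in $H^0(X,K_X(e))$. The Koszul resolution and Kodaira vanishing give $M_e=H^0(X,K_X(e))$ for $e\ge1$. They also show that
\[
W:=M_0
\]
is the annihilator of $H^1(\cO_S)\subset H^1(\cO_X)$. So $W$ is the space of holomorphic $1$-forms on $J_0(X)$, and it has codimension $q$ in $H^0(K_X)$.

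Fix $x_0,\dots,x_n\in R_1$ without common zeros, and let $P=\bC[x_0,\dots,x_n]$. They define a finite map $S\to\bP^n$, so $\bigoplus V_e$ is a finitely generated $P$-module. Fix $t_0$ such that
\begin{equation}\label{gen}
V_{e+1}=P_1V_e\qquad\text{for } e\ge t_0.
\end{equation}

The smooth curves $X$ are parametrized by an open subset $B$ of $T_0$. Let
\[
\lambda\in H^1(X,T_X\otimes N^*)=H^0(X,N\otimes K_X^{2})^*
\]
be the class of the normal bundle sequence. The Kodaira--Spencer class of $\xi\in T_0$ is $\pm\,\xi\lambda$. Hence, up to a non-zero constant,
\begin{equation}\label{ivhs}
q_\xi(w,w')=\lambda(\xi ww').
\end{equation}

For $0\le e\le d/2$ consider the conormal sequence
\begin{equation}\label{conormal}
0\to N^*(e)\to\Omega^1_S(e)|_X\to K_X(e)\to0 .
\end{equation}
Since $H^0(N^*(e))=0$, it follows from \eqref{restr} that $H^0(S,\Omega^1_S(e))\to H^0(X,K_X(e))$ is injective. We denote its image by $\Omega_e$.

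\begin{lemma}\label{duality}
Let $0\le e\le d/2$ and $\eta\in H^0(X,K_X(e))$.
\begin{enumerate}
\item If $\lambda(T_{-e}\cdot\eta\cdot W)=0$, then $\eta\in\Omega_e$.
\item Let $G_1,G_2\in P_a$ be non-zero and coprime, with $e+2a\le d/2$. If $G_1\eta$ and $G_2\eta$ lie in $\Omega_{e+a}$, then $\eta\in\Omega_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coboundary of $\eta$ in \eqref{conormal} lies in $H^1(N^*(e))=H^0(N\otimes K_X(-e))^*$, and up to sign it is $\lambda(\eta\,\cdot\,)$. By \eqref{gen},
\[
T_{-e}\cdot W=\bigoplus M_{d_i-e}=H^0(N\otimes K_X(-e)).
\]
So the coboundary vanishes, and we conclude by \eqref{restr}.

(2) Write $G_i\eta=\omega_i|_X$. By injectivity in degree $e+2a$ we have $G_2\omega_1=G_1\omega_2$ on $S$. The common zeros of $G_1$ and $G_2$ have codimension at least two in $S$, so $\omega_1/G_1$ is regular. Its restriction is $\eta$, since $G_1$ does not vanish identically on $X$.
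\end{proof}

The next lemma recognizes multiplication operators modulo the spaces $\Omega_e$.

\begin{lemma}\label{mult}
Let $0\le a\le d/2-2$, and let $\phi\colon V_\sigma\to H^0(X,K_X(a))$ be linear. Assume that $\sum\ell_h\phi(v_h)\in\Omega_{a+1}$ whenever $\ell_h\in R_1$, $v_h\in V_\sigma$ and $\sum\ell_hv_h=0$. Then there is $G'\in R_a$ such that $\phi(v)-G'v|_X\in\Omega_a$ for all $v\in V_\sigma$.
\end{lemma}

\begin{proof}
Embed $S$ in a projective space $\bP$ by $|H|$, and view $\cL=K_S(\sigma)$ as a sheaf on $\bP$. It is $0$-regular by Kodaira vanishing, so it has a linear resolution \cite[Section 1.8]{L2}
\[
E_2\otimes\cO_\bP(-2)\to E_1\otimes\cO_\bP(-1)\to V_\sigma\otimes\cO_\bP\to\cL\to0 .
\]
Let $\cK$ be the kernel of $V_\sigma\otimes\cO_\bP\to\cL$.

An element of $E_1$ gives a relation $\sum\ell_hv_h=0$. Send it to the unique section of $\Omega^1_S(a+1)$ which restricts to $\sum\ell_h\phi(v_h)$. The induced map $E_2\to H^0(\Omega^1_S(a+2))$ becomes zero in $H^0(K_X(a+2))$, so it is zero. We obtain a morphism $\cK\to\Omega^1_S(a)$.

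The obstruction to extending this morphism to $V_\sigma\otimes\cO_\bP$ lies in $\Ext^1_\bP(\cL,\Omega^1_S(a))$. Put $\cG=\Omega^1_S\otimes K_S^{-1}(a-\sigma)$. In the local-to-global spectral sequence, the terms contributing to this group are $H^1(S,\cG)$ and $H^0(S,N_{S/\bP}\otimes\cG)$. Both vanish, because $n\ge2$ and $a-\sigma\le-d/2$.

So there is a linear map $\omega\colon V_\sigma\to H^0(\Omega^1_S(a))$ such that
\[
\phi-\omega|_X\colon V_\sigma\otimes\cO_\bP\to K_X(a)
\]
vanishes on $\cK$. It factors through a morphism $\cL\to K_X(a)$, that is, a section of $\cO_X(a)$. By \eqref{restr} this section comes from some $G'\in R_a$.
\end{proof}

\section{Symmetrizers of small codimension}

\subsection{Proof of Theorem \ref{large}}
The subspace $W'$ is arbitrary, and the module it generates can have syzygies of very high degree. We avoid them by finding a multiple of all of $W$ inside that module. We use the following classical weak form of Macaulay's estimate.

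\begin{lemma}\label{growth}
Let $Q$ be a graded $P$-module generated by finitely many elements of degree $0$. Then $\dim Q_t\le(t/j)^n\dim Q_j$ for $t\ge j\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that $\dim Q_t/\binom{t+n}{n}$ is non-increasing. Passing to an initial submodule, we reduce to a quotient of $P$ by a monomial ideal. Give each pair $(x^a,i)$, where $x^a$ is a monomial of degree $t+1$ which is non-zero in $Q$, the weight $a_i$. The total weight is $(t+1)\dim Q_{t+1}$. If $a_i>0$, then $x^a/x_i$ is non-zero in $Q$. The pairs giving a fixed monomial $x^{a'}$ of degree $t$ have total weight at most $\sum(a'_i+1)=t+n+1$. Thus $(t+1)\dim Q_{t+1}\le(t+n+1)\dim Q_t$, as required.
\end{proof}

\begin{lemma}\label{conductor}
Let $\kappa>0$ and $0<\epsilon<1/2$, and put $j=\lfloor\epsilon d\rfloor$. Let $W'\subset W$ have codimension at most $\kappa d^{n-1}$. For $d\gg0$ there are non-zero forms $G_0\in P_{\delta_0}$ and $G_1,G_2\in P_{j-\delta_0}$ such that $G_1,G_2$ are coprime and
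\[
G_0G_i\,W\subset P_jW'\qquad(i=1,2).
\]
Here $\delta_0$ is bounded in terms of $(S,H,\tau,\kappa,\epsilon)$.
\end{lemma}

\begin{proof}
Let $Q_0\subset M_j^*$ be the annihilator of $P_jW'$. Let $Q_t\subset M_{j-t}^*$ be spanned by the functionals $m\mapsto\varphi(pm)$, with $\varphi\in Q_0$ and $p\in P_t$. Then $Q=\bigoplus Q_t$ is a $P$-module generated in degree $0$. The space $Q_j\subset W^*$ annihilates $W'$, so $\dim Q_j\le\kappa d^{n-1}$.

Take $t=\sigma-t_0$. Then $t\ge j$ and $t/j$ is bounded, so $\dim Q_t=O(d^{n-1})$ by Lemma \ref{growth}. The space $M_{-t}$ is a quotient of $V_{t_0}$ and has bounded dimension. Therefore
\[
I=\{G\in P_j:\ Q_t\text{ annihilates } G\cdot M_{-t}\}
\]
has codimension $O(j^{n-1})$ in $P_j$. By \eqref{gen} we have $P_tM_{-t}=W$. Hence for $G\in I$ the space $Q_0$ annihilates $GW$, which means that $GW\subset P_jW'$.

Let $G_0$ be the greatest common divisor of the elements of $I$, and let $\delta_0$ be its degree. The codimension of $I$ is at least
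\[
\dim P_j-\dim P_{j-\delta_0}\ \ge\ \min(\delta_0,j/2)\,\frac{(j/2)^{n-1}}{(n-1)!}.
\]
So $\delta_0$ is bounded. Take for $G_0G_1$ and $G_0G_2$ two general elements of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By adjunction $X$ has genus at least $d^n/4$, so $\dim W'\ge d^n/5$. Fix $0<\epsilon\le1/10$, depending only on $(S,H)$, so small that for $j=\lfloor\epsilon d\rfloor$ and $d\gg 0$
\begin{equation}\label{small}
\dim\Omega_{2j}=h^0(\Omega^1_S(2j))<d^n/5 .
\end{equation}
Take $G_0,G_1,G_2$ and $\delta_0$ from Lemma \ref{conductor}. All the twists to which we apply Lemmas \ref{duality} and \ref{mult} are at most $3j+1$, so those lemmas are available.

\smallskip
\emph{Step 1. Let $0\le e\le j+1$, $a_l\in R_e$ and $w_l\in W'$. If $\sum a_lw_l=0$, then $G_0\sum a_l\Psi w_l\in\Omega_{e+\delta_0}$.}

Put $\eta=\sum a_l\Psi w_l$. Let $\xi\in T_{-e}$ and $w\in W'$. Then $a_l\xi\in T_0$, so by \eqref{ivhs}
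\[
\lambda(\xi\eta w)=\sum_l\lambda(a_l\xi\cdot\Psi w_l\cdot w)=\sum_l\lambda(a_l\xi\cdot w_l\cdot\Psi w)=0 .
\]
Now $T_{-e-j}\cdot G_0G_iW\subset T_{-e}\cdot W'$, and so $\lambda(T_{-e-j}\cdot G_0G_i\eta\cdot W)=0$. Lemma \ref{duality}(1) gives $G_iG_0\eta\in\Omega_{e+j}$ for $i=1,2$. Lemma \ref{duality}(2) then gives the claim.

\smallskip
\emph{Step 2. There are $G_1',G_2'\in R_{j+\delta_0}$ such that}
\begin{equation}\label{almost}
G_0^2G_i\,\Psi w-G_i'w\in\Omega_{j+\delta_0}\qquad(w\in W',\ i=1,2).
\end{equation}

Fix $i$ and a basis $(w_l)$ of $W'$. By Lemma \ref{conductor} there are linear maps $a_l\colon V_\sigma\to P_j$ with
\[
G_0G_i\,v|_X=\sum_l a_l(v)\,w_l .
\]
Define $\phi(v)=G_0\sum_l a_l(v)\Psi w_l$. A relation $\sum\ell_hv_h=0$ gives the relation $\sum_{h,l}\ell_ha_l(v_h)w_l=0$. By Step 1 with $e=j+1$, the map $\phi$ satisfies the hypothesis of Lemma \ref{mult} with $a=j+\delta_0$. Hence there is $G_i'$ with $\phi(v)\equiv G_i'v|_X$ modulo $\Omega_{j+\delta_0}$.

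If $v|_X=w$ lies in $W'$, apply Step 1 to the relation $\sum a_l(v)w_l-G_0G_iw=0$. It gives $\phi(v)\equiv G_0^2G_i\Psi w$ modulo $\Omega_{j+\delta_0}$. This proves \eqref{almost}.

\smallskip
\emph{Step 3. We cancel the factors $G_i$.}

From \eqref{almost} we get
\[
(G_2G_1'-G_1G_2')\cdot W'\subset\Omega_{2j}.
\]
By \eqref{small}, multiplication by $G_2G_1'-G_1G_2'$ is not injective on $W'$. So this section vanishes on the irreducible curve $X$, and hence on $S$ by \eqref{restr}. Since $G_1$ and $G_2$ have no common component on $S$, we have $G_i'=G_iG'$ for some $G'\in R_{2\delta_0}$.

Now \eqref{almost} and Lemma \ref{duality}(2) give
\[
G_0^2\,\Psi w-G'w\in\Omega_{2\delta_0}\qquad(w\in W').
\]
This is the assertion in degree $2\delta_0$, with $G=G_0^2$. Let $\delta$ be twice the bound for $\delta_0$, and multiply by $x_0^{\delta-2\delta_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{plane}}
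In this subsection $d\ge4$ is arbitrary. Put $e=d-3$. For a smooth plane curve $\{F=0\}$ we have $W=\bC[x,y,z]_e$. By \cite{CG} and Macaulay duality, $\Psi$ is a symmetrizer if and only if
\begin{equation}\label{jacobian}
\Psi w\cdot w'-w\cdot\Psi w'\in(F_x,F_y,F_z)\qquad(w,w'\in W').
\end{equation}
The Jacobian ring of the Fermat curve is $\Lambda=\bC[x,y,z]/(x^{e+2},y^{e+2},z^{e+2})$.

\begin{lemma}\label{monomials}
Let $U,U'$ be non-empty sets of monomials of degree $e$ with $UU'=0$ in $\Lambda$. Then $|U|+|U'|\le\binom{e+2}{2}-2e$.
\end{lemma}

\begin{proof}
We may assume that $U'$ spans the annihilator of $U$ in $\Lambda_e$. The ring $\Lambda$ is Gorenstein with socle in degree $3e+3$, so
\[
|U'|=\dim\Lambda_{2e+3}/U\Lambda_{e+3}.
\]
The theorem of Clements and Lindstr\"om \cite{CL} says that, among sets of monomials in $\Lambda$ of given degree and cardinality, the initial lexicographic segment generates the smallest subspace in every higher degree. So we may assume that $U$ is such a segment, for $x>y>z$.

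Let $r$ be the least exponent of $x$ occurring in $U$. Then $|U|\le\binom{e-r+2}{2}$, and $U$ contains $x^ay^{e-a}$ for $r\le a\le e$. Let $x^{b_1}y^{b_2}z^{b_3}\in U'$. If $b_1\le e+1-r$, take $a=\min(e,e+1-b_1)\geq r$. The product with $x^ay^{e-a}$ then has all exponents at most $e+1$, a contradiction. Hence $b_1\ge e+2-r$. It follows that $2\le r\le e$ and $|U'|\le\binom r2$. By convexity,
\[
|U|+|U'|\le\binom{e-r+2}{2}+\binom r2\le\binom e2+1=\binom{e+2}{2}-2e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $\iota\colon W'\to W$ denote the inclusion. The pairs $(W',[\Psi])$, with $W'$ of codimension $e$ and $[\Psi]\in\bP(\Hom(W',W)/\bC\iota)$, form a projective variety. Being a symmetrizer is a closed condition on such a pair and the smooth curve. So it suffices to show that no pair satisfies \eqref{jacobian} for the Fermat curve.

Suppose that some pair does. The diagonal torus preserves the ideal $(x^{e+2},y^{e+2},z^{e+2})$, so it acts on the non-empty projective variety of solutions and has a fixed point. For this solution $W'$ is spanned by monomials, and we can take $\Psi$ to be a weight vector. Thus
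\[
\Psi m=c_m\,\gamma m
\]
for the monomials $m\in W'$, where $\gamma$ is a Laurent monomial of degree $0$ and $c_m\in\bC$. If $\gamma m$ is not a polynomial, then $c_m=0$.

Choose a non-zero value $c$ among the $c_m$. Let $U$ be the set of the $\gamma m$ with $c_m=c$, and let $U'$ be the set of the monomials $m\in W'$ with $c_m\ne c$. If $\gamma=1$, then $U'$ is non-empty because $\Psi\notin\bC\iota$. If $\gamma\ne1$, some variable has negative exponent in $\gamma$. There are $e+1$ monomials of degree $e$ not involving that variable. One of them lies in $W'$, and it belongs to $U'$.

By \eqref{jacobian} we have $UU'=0$ in $\Lambda$. But $|U|+|U'|=\binom{e+2}{2}-e$, which contradicts Lemma \ref{monomials}.
\end{proof}

\section{Families of curves in Jacobians}

\begin{proposition}\label{family}
Let $\cA\to B$ be a polarized abelian scheme over a smooth irreducible variety, with monodromy Zariski dense in the symplectic group. Assume that the points whose fibre has gonality at most $k$ are not contained in a countable union of proper subvarieties. Then at a general point of $B$ there is a symmetrizer of codimension at most $k-1$ without eigenvectors.
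\end{proposition}

\begin{proof}
Consider the smooth curves equipped with a non-constant map to a fibre of $\cA$ and a non-constant map of degree at most $k$ to $\bP^1$. They are parametrized by countably many quasi-projective varieties over $B$, and one of these dominates $B$. After cutting and shrinking it we obtain an irreducible variety $B'$, \'etale over $B$, and a smooth family $\cC\to B'$ of curves of gonality at most $k$, with a fibrewise non-constant morphism $u\colon\cC\to\cA$ over $B$.

The image of $\pi_1(B')$ has finite index in $\pi_1(B)$, so its monodromy is still Zariski dense. Let $C$ and $A$ be the fibres at a point of $B'$. Then $u^*\colon H^1(A,\bC)\to H^1(C,\bC)$ is injective, and the cup product of $C$ pulls back to a non-zero constant multiple of the polarization. Identify $W=H^{1,0}(A)$ with its image. Let $W''$ be the $(1,0)$-part of the orthogonal complement of $u^*H^1(A,\bC)$, so that $H^0(K_C)=W\oplus W''$.

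A tangent vector $\xi$ to $B$ lifts to $B'$ and has a Kodaira--Spencer class $\zeta\in H^1(C,T_C)$. Up to a universal constant, $\zeta(w\cdot w')$ is the cup product of $\nabla_\xi w$ and $w'$, where $\nabla$ is the Gauss--Manin connection. The image of $u^*$ is flat, so $\zeta$ vanishes on $W\cdot W''$. On $W$ it induces a non-zero multiple of $q_\xi$. Now apply Lemma \ref{scroll}.
\end{proof}

The proposition applies to the family of the $J_0(X)$. Indeed, $H^1(J_0(X))$ is the vanishing cohomology of $X$ as a curve on the surface $\{F_1=\dots=F_{n-2}=0\}$, for general $F_i$. A Lefschetz pencil on this surface already has Zariski dense monodromy \cite[Th\'eor\`eme 5.10]{De}.

\subsection{Poles of one-forms on a general curve}
To obtain equality in Theorem \ref{main} we must remove the term $\omega(w)$ from Theorem \ref{large}. The next lemma says that a general $X$ cancels few poles of any rational $1$-form of bounded degree. We write $(\alpha)_\infty$ for the polar divisor of $\alpha$.

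\begin{lemma}\label{poles}
For each $\delta\geq 0$ there is a constant $m$ with the following property for $d\gg0$ and $X$ general. For every rational $1$-form $\alpha=\omega/G$, with $\omega\in H^0(\Omega^1_S(\delta))$ and $0\ne G\in R_\delta$,
\[
\deg(\alpha|_X)_\infty\ \ge\ (\alpha)_\infty\cdot X-m .
\]
\end{lemma}

\begin{proof}
We first bound the order of contact of $X$ with the divisors in $|\delta H|$. For $s\ge1$ let $Y_s$ be the variety of $s$-jets of immersed parametrized arcs in $S$. It is irreducible of dimension $n(s+1)$, and $Y_{s+1}\to Y_s$ is an affine bundle. Let $Z_s\subset Y_s$ be the closed set of jets on which some non-zero $G\in R_\delta$ vanishes. Then $Z_{s+1}$ lies in the preimage of $Z_s$.

We claim that some $Z_s$ has codimension at least $2$. Otherwise either $Z_s=Y_s$ for all $s$, or some divisorial component of some $Z_s$ has its whole preimage in $Z_{s'}$ for all $s'\ge s$. In both cases there is a jet such that every formal arc extending it lies on a member of $|\delta H|$. This is absurd, since a jet extends to an arc whose $n$ local coordinates are algebraically independent power series.

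Fix such an $s$. For $d\ge s$, containing a given jet imposes $(n-1)(s+1)$ independent conditions on $F=(F_1,\dots,F_{n-1})\in T_0$. So the pairs consisting of $F$ and a jet in $Z_s$ on $\{F=0\}$ form a variety of dimension at most $\dim T_0+s-1$. Its non-empty fibres over $T_0$ have dimension at least $s$, because jets can be reparametrized. Hence it does not dominate $T_0$. Thus, on a general $X$, every non-zero $G\in R_\delta$ vanishes to order at most $s$ at each point.

Now fix $\alpha$ and put $D=(\alpha)_\infty$. Regard $\alpha$ as a section $\hat\alpha$ of $\Omega^1_S(D)$. Its zeros on $D$ form a set of dimension at most $n-2$. Call $p\in X\cap D$ \emph{bad} if the induced section of $K_X(D)$ vanishes at $p$. At the other points of $X\cap D$ the form $\alpha|_X$ has a pole of order $(X\cdot D)_p$. Since $(X\cdot D)_p\le s$ everywhere, it remains to bound the number of bad points.

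If $\hat\alpha(p)=0$, then $p$ depends on at most $n-2$ parameters, and being bad imposes the $n-1$ conditions $F(p)=0$. If $\hat\alpha(p)\ne0$, then $p$ depends on $n-1$ parameters, and there is the further condition $\hat\alpha\wedge dF_1\wedge\dots\wedge dF_{n-1}=0$ at $p$. For $d\ge2\nu$ the $1$-jets of $F$ at $\nu$ distinct points are independent. So the $F$ with at least $\nu$ bad points for $\alpha$ form a set of codimension at least $\nu$. Take $\nu$ larger than the dimension of the space of pairs $(\omega,G)$. Then a general $X$ has fewer than $\nu$ bad points for every $\alpha$, and we can take $m=s\nu$.
\end{proof}

\subsection{The proof of the main Theorem \ref{main}}
Let $k_0$ be the gonality of a general $X$. Let $k$ be the least integer such that the points of $B$ with $\gon(J_0(X))\le k$ are not contained in a countable union of proper subvarieties. For very general $X$ we have
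\[
k\le\gon(J_0(X))\le\gon(X)=k_0 ,
\]
so we need a lower bound for $k$. By Proposition \ref{family}, a general $X$ has a symmetrizer $\Psi\colon W'\to W$ of codimension at most $k-1$ without eigenvectors.

\smallskip
(1) A pencil of divisors of degree $\mu$ on $S$ gives
\begin{equation}\label{upper}
k\le k_0\le\mu\,d_1\cdots d_{n-1}.
\end{equation}
So Theorem \ref{large} applies with $\kappa=\mu\tau^{n-1}$. Take $\delta,G,G',\omega$ as in that theorem, and put $\rho=(G'/G)|_X$. Then
\begin{equation}\label{formula}
\Psi w=\rho\,w+\frac{\omega(w)}{G}\Big|_X\qquad(w\in W').
\end{equation}
Let $W_0=\ker\omega$, and let $\beta\le h^0(\Omega^1_S(\delta))$ be its codimension in $W'$. We have $W_0\ne0$, and $\Psi$ is multiplication by $\rho$ on $W_0$. As $\Psi$ has no eigenvector, $\rho$ is not constant.

Let $E$ be the polar divisor of $\rho$, so that $h^0(E)\ge2$. For $w\in W_0$ the form $\rho w$ is holomorphic, hence $W_0\subset H^0(K_X-E)$. If $g$ is the genus of $X$, Riemann--Roch gives
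\begin{equation}\label{rr}
\deg E-h^0(E)+1=g-h^0(K_X-E)\le q+(k-1)+\beta .
\end{equation}
Subtracting $h^0(E)-2$ general points from $E$ leaves a pencil. Therefore
\begin{equation}\label{lower}
k_0\le\deg E-h^0(E)+2\le k+q+\beta .
\end{equation}
This proves (1), with $b=q+h^0(\Omega^1_S(\delta))$.

\smallskip
(2) The hypothesis implies $q=0$. Since $E$ is bounded by the divisor of $G|_X$, we have $h^0(E)\le\dim R_\delta$ by \eqref{restr}. So \eqref{upper} and \eqref{rr} give
\[
\deg E\le\mu\,d_1\cdots d_{n-1}+O(1).
\]
Let $w\in W'$ and $\alpha=\omega(w)/G$. By \eqref{formula} the poles of $\alpha|_X$ are bounded by $E$. As $X$ is general, Lemma \ref{poles} yields
\[
\deg(\alpha)_\infty\cdot d_1\cdots d_{n-1}=(\alpha)_\infty\cdot X\le\mu\,d_1\cdots d_{n-1}+O(1).
\]
For $d\gg0$ the integer $\deg(\alpha)_\infty$ is therefore at most $\mu$, and the hypothesis gives $\alpha=0$. Thus $\beta=0$, and \eqref{lower} becomes $k_0\le k$.

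\smallskip
(3) Projection from a point of $X$ gives $k_0\le d-1$. If $k\le d-2$, restrict $\Psi$ to a subspace of codimension exactly $d-3$ in $W$. This subspace is non-zero, and the restriction has no eigenvector. This contradicts Theorem \ref{plane}. \qed

\medskip
Proposition \ref{family} is not limited to Jacobians of curves. We end with one more application.

\begin{corollary}
The intermediate Jacobian of a very general cubic threefold has gonality $4$.
\end{corollary}

\begin{proof}
The Fano surface of lines embeds in the intermediate Jacobian and is covered by tetragonal curves \cite{GK}. So the gonality is at most $4$.

For a cubic $\{F=0\}\subset\bP^4$, the space $W$ consists of the linear forms. By \cite{CG}, a map $\Psi$ is a symmetrizer if and only if the quadrics $\Psi w\cdot w'-w\cdot\Psi w'$ lie in the span of the partial derivatives of $F$. The monodromy is Zariski dense \cite{De}. If the gonality were at most $3$, Proposition \ref{family} would give a symmetrizer without eigenvectors on a space $W'$ of dimension $3$.

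Every element of $\bigwedge^2W'$ is decomposable. An identity $\Psi w\cdot w'=w\cdot\Psi w'$ with $w,w'$ independent would make $w$ an eigenvector. So the three minors of the $2\times3$ matrix $(w,\Psi w)$ are linearly independent elements of the span of the partial derivatives. As the cubic is smooth, they form a regular sequence. But the $2\times2$ minors of a $2\times3$ matrix of linear forms vanish in codimension at most $2$, a contradiction.
\end{proof}

\end{document}
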